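\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\DeclareMathOperator{\Mob}{Mob}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Divisibility of LMOV invariants]{Divisibility structures in topological strings:\\ the framed unknot in all genera}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The LMOV invariants $n_{\mu,g,Q}(\tau)$ of the framed unknot are known to be integers. We show that they are highly divisible. Let $\ell$ be the number of holes, and let $D$ be the greatest common divisor of the winding numbers and the degree. For every genus $g\neq1$ we prove that $D^{\ell}$ divides $C_g\,n_{\mu,g,Q}(\tau)$, where $C_g$ depends only on $g$ and has no prime factor greater than $\max(3,2g+1)$. In genus one the same holds for $D^\ell/\rad(D)$. The exponent is optimal for every $g$ and $\ell$. The theorem extends, with the same constants, to all torus knots in their surface framing and to all strip geometries with a framed outer Aganagic-Vafa brane. It fails for local $\mathbb{P}^2$.
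\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The Gromov-Witten invariants of a Calabi-Yau 3-fold are rational numbers, and string duality predicts that they are governed by integers. These are the Gopakumar-Vafa invariants in the closed sector \cite{GV} and the Labastida-Mari\~no-Ooguri-Vafa (LMOV) invariants in the open sector \cite{OV,LMV,MV}.

Let $X$ be a toric Calabi-Yau 3-fold with a framed outer Aganagic-Vafa brane (AV-brane). Let $K_{\mu,g,\beta}$ be its open Gromov-Witten invariant of genus $g$ and class $\beta\in H_2(X,\Z)$, with $\ell=l(\mu)$ labelled holes of winding numbers $\mu_1,\dots,\mu_\ell$. Let $D$ be the largest integer that divides $\beta$ and every $\mu_i$. Put $q=e^h$, $\{m\}=q^{m/2}-q^{-m/2}$ and $z=\{1\}$. The LMOV invariants $n_{\mu,g,\beta}$ are defined by
\begin{equation}\label{lmov}
\begin{split}
\sum_{g\geq0}n_{\mu,g,\beta}\,z^{2g-2}&=\prod_{i=1}^{\ell}\frac{\mu_ih}{\{\mu_i\}}\sum_{g\geq0}\widetilde K_{\mu,g,\beta}\,h^{2g-2},\\
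\widetilde K_{\mu,g,\beta}&=\sum_{j\mid D}\Mob(j)\,j^{2g-3+\ell}K_{\mu/j,g,\beta/j},
\end{split}
\end{equation}
where $\Mob$ is the M\"obius function.

The basic example is the resolved conifold, which is large $N$ dual to the unknot $U_\tau$ with framing $\tau$. Here one writes $n_{\mu,g,Q}(\tau)$, where $Q+|\mu|/2$ is the degree of $\beta$. Thus
\begin{equation}\label{defD}
D=\gcd(\mu_1,\dots,\mu_\ell,\,Q+|\mu|/2).
\end{equation}
Luo and Zhu \cite{LZ} proved that the one-hole invariants are integers in all genera:
\[
g_m(q,a)=\sum_{g,Q}n_{(m),g,Q}(\tau)z^{2g-2}a^Q\in z^{-2}\Z[z^2,a^{\pm1/2}].
\]
They also treated genus $0$ with any number of holes when $Q=|\mu|/2$. The integrality question has since been settled, by Yu \cite{Yu} for toric Calabi-Yau 3-folds with outer branes, and by Liu, Peng and Zhu \cite{LPZ}, following \cite{LP}, for all framed links.

In this paper we prove a stronger property, in every genus and for any number of holes. Write $\rad(D)$ for the product of the primes dividing $D$.

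\begin{theorem}\label{main}
For each $g\geq0$ there is a positive integer $C_g$, with no prime factor greater than $\max(3,2g+1)$, such that for all $\tau\in\Z$ and all $\mu$ and $Q$,
\[
C_g\,n_{\mu,g,Q}(\tau)\in D^{\ell}\,\Z\quad(g\neq1),\qquad
C_1\,n_{\mu,1,Q}(\tau)\in\frac{D^{\ell}}{\rad(D)}\,\Z .
\]
\end{theorem}

So each hole contributes a factor $D$, and the constant depends neither on the framing nor on the number of holes. Neither the exponent nor the exception in genus one can be improved.

\begin{theorem}\label{sharp}
Let $\tau=2$ and $Q=-|\mu|/2$, and fix $g\geq0$ and $\ell\geq1$. If $g\neq1$, there is no integer $C>0$ such that $D^{\ell+1}$ divides $C\,n_{\mu,g,Q}(2)$ for all $\mu$ of length $\ell$. If $g=1$, there is no such $C$ even for $D^\ell$. Moreover, the prime $2g+1=5$ must divide $C_2$.
\end{theorem}

The proof of Theorem \ref{main} covers two families that contain the framed unknot. For a knot, the LMOV invariants are defined through the colored HOMFLY-PT invariants (Section \ref{secCS}), and $D$ is given by \eqref{defD}.

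\begin{theorem}\label{general}
Theorem \ref{main} holds, with the same constants $C_g$, for
\begin{itemize}
\item[(a)] every strip geometry, with an AV-brane on any outer leg and in any integer framing;
\item[(b)] every torus knot $T_{r,s}$ with framing $rs$.
\end{itemize}
\end{theorem}

It is natural to ask for the same statement on all toric Calabi-Yau 3-folds. This is false.

\begin{theorem}\label{P2}
Let $X$ be local $\mathbb{P}^2$ and let $\beta$ be twice the class of a line. There is a framed outer AV-brane such that $n_{(2^\ell),0,\beta}\equiv2\pmod4$ whenever $\ell$ is a sufficiently large power of $2$. Here $(2^\ell)$ is the partition with $\ell$ parts equal to $2$.
\end{theorem}

The closest earlier work concerns the extremal disc invariants, for which $g=0$, $\ell=1$ and $D=\mu_1$. Garoufalidis, Kucharski and Su\l kowski \cite{GKS}, who refer to an observation of Kontsevich, conjectured that these are divisible by the winding number up to a constant depending on the knot. They called this Improved Integrality. Basor, Conrey and Morrison \cite{BCM} proved it for binomial sums attached to twist knots. For the extremal disc invariants of the framed unknot it amounts to the Jacobsthal-Kazandzidis congruence; see Schwarz, Vologodsky and Walcher \cite[Section 2.4]{SVW} and the generalization by M\"uller \cite{Mu}. We know of no earlier result of this kind in positive genus, or with the exponent $\ell$.

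Our method is as follows. We write the open invariants as descendant invariants and pass to the jet variables of Dijkgraaf-Witten \cite{DW} and Eguchi-Xiong \cite{EX}. Lagrange inversion then attaches a factor $D$ to every hole. In genus $0$ three of these factors are missing, and a congruence modulo $D^3$ supplies them. In genus $g\geq2$ the denominators are controlled by Givental's formula.

We do not determine the least value of $C_g$, and we prove nothing for nontrivial torus knots in other framings.

Section \ref{secTS} collects the known facts on strip geometries that we use. Section \ref{secCS} places the framed unknot and the torus knots in this setting. Theorems \ref{main} and \ref{general} are proved in Section \ref{secmain}, and Theorems \ref{sharp} and \ref{P2} in Section \ref{secsharp}. The appendix proves the congruence needed in genus $0$.

\section{Topological strings on strip geometries}\label{secTS}

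\subsection{Closed strings}
A \emph{strip geometry} is the smooth toric Calabi-Yau 3-fold $X$ given by a triangulation of a lattice polygon of height one into $N$ triangles of area $1/2$. Its fixed points $P_1,\dots,P_N$ are joined in a chain by curves $\Sigma_1,\dots,\Sigma_{N-1}$. These form a basis of $H_2(X,\Z)$, and $H^k(X)=0$ for $k>2$. Put $\sigma_j=\pm1$ according to whether the $j$-th triangle points up or down. The resolved conifold is the case $N=2$, $\sigma=(1,-1)$.

For $\beta=\sum d_j\Sigma_j$ we write $a^\beta=\prod a_j^{d_j}$. We also put
\[
\partial_j=a_j\frac{\partial}{\partial a_j},\qquad b_j=a_1\cdots a_{j-1},\qquad
\Gamma=\{\Sigma_i+\dots+\Sigma_{j-1}: i<j\}.
\]
The monomials $a^\gamma$ with $\gamma\in\Gamma$ are the ratios $b_j/b_i$. The only nonzero Gopakumar-Vafa invariants of $X$ are the genus $0$ invariants $n_\gamma=\pm1$ with $\gamma\in\Gamma$ \cite{IK}. Hence the closed free energies, without their degree $0$ terms, are
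\begin{equation}\label{closed}
F_g(a)=\Big([g_s^{2g-2}]\big(2\sin\tfrac{g_s}{2}\big)^{-2}\Big)\sum_{\gamma\in\Gamma}n_\gamma\sum_{k\geq1}k^{2g-3}a^{k\gamma}.
\end{equation}

We work equivariantly for the two-dimensional torus preserving the Calabi-Yau form. Choose a fixed point $P$, with tangent weights $w_1,w_2$ and $w_3=-w_1-w_2$, and let $\Bbbk=\Z[w_1,w_2]$. Let $e_0=1$, and let $e_1,\dots,e_{N-1}$ be the divisor classes dual to the $\Sigma_j$, lifted so that they vanish at $P$. These classes form a basis of the equivariant cohomology. The dual basis for the Poincar\'e pairing is
\[
e^0=[P],\qquad e^j=[\Sigma_j].
\]
It spans the $\Bbbk$-module $\mathsf M$ of compactly supported classes. We identify $\beta$ with $\sum d_je^j$. The pairing on $\mathsf M$ takes values in $\Bbbk$, and cup product with an integral class preserves $\mathsf M$. The quantum product is
\begin{equation}\label{product}
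v*v'=vv'+\sum_{\gamma\in\Gamma}n_\gamma\theta_\gamma\,(v,\gamma)(v',\gamma)\,\gamma,\qquad\theta_\gamma=\frac{a^\gamma}{1-a^\gamma}.
\end{equation}

We write $\langle\cdots\rangle_g$ for genus $g$ correlators summed over all classes with weight $a^\beta$. Descendants are denoted by $\psi$, and ancestors (pulled back from $\Mbar_{g,n}$) by $\bar\psi$. Since $X$ is semi-projective, the evaluation maps are proper. So ancestor correlators with $n\geq1$ insertions from $\mathsf M$ lie in $\Q[w_1,w_2][[a]]$.

\subsection{Open strings}
Place an AV-brane on a noncompact leg through $P$. Let $w_1$ be the weight along this leg, and let $f\in\Z$ be the framing. Put $(w_1,w_2)=(1,f)$ and $c_m=\binom{mf+m-1}{m-1}$, and define
\begin{equation}\label{open}
G_{\mu,g}(a)=\sum_\beta G_{\mu,g,\beta}\,a^\beta=\Big\langle\frac{c_{\mu_1}e^0}{1-\mu_1\psi},\dots,\frac{c_{\mu_\ell}e^0}{1-\mu_\ell\psi}\Big\rangle_g .
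\end{equation}
The right side is computed by localization with $f$ generic. The formula
\begin{equation}\label{M0n}
\int_{\Mbar_{0,n}}\prod_{i}(1-x_i\psi_i)^{-1}=\Big(\sum_i x_i\Big)^{n-3}
\end{equation}
is used also for $n=1,2$. The result is a polynomial in $f$. By Fang and Liu \cite[Proposition 3.2]{FL},
\[
K_{\mu,g,\beta}=\pm\,G_{\mu,g,\beta},
\]
and this holds for an outer brane in any smooth toric Calabi-Yau 3-fold. The sign depends on conventions. Here and in \eqref{disc} and \eqref{annulus} below, it is $-1$ raised to an integral affine function of $g,\ell,|\mu|,\beta$. Nothing else about it will be used.

\subsection{The mirror curve}
In flat coordinates the mirror curve of $X$ is the rational curve \cite{IK,PS}
\[
Y=\prod_{j=1}^N(1-b_jt)^{\sigma_j}.
\]
Its punctures $t=0,\infty,1/b_1,\dots,1/b_N$ correspond to the outer legs. A framed brane determines a puncture $t_*$ and two functions $x,y$. Each is, up to sign, a Laurent monomial in $t$, $Y$ and the $a_j$. The disc and annulus cases of the remodeling theorem \cite{BKMP,FL,FLZ} state that
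\begin{align}
m^2G_{(m),0}&=\pm\Res_{t_*}x^{-m}\,d\log y,\label{disc}\\
\mu_1\mu_2\,G_{(\mu_1,\mu_2),0}&=\pm\Res_{t_1=t_*}\Res_{t_2=t_*}x(t_1)^{-\mu_1}x(t_2)^{-\mu_2}\frac{dt_1dt_2}{(t_1-t_2)^2}.\label{annulus}
\end{align}

\section{Chern-Simons theory and large $N$ duality}\label{secCS}

\subsection{The framed unknot}
We follow the conventions of \cite{LZ}. Let $W_\lambda(\mathcal K)$ be the colored HOMFLY-PT invariant of a knot $\mathcal K$, and let $\kappa_\lambda=\sum_i\lambda_i(\lambda_i-2i+1)$. In framing $\tau$ put $\mathcal H_\lambda=(-1)^{|\lambda|\tau}q^{\kappa_\lambda\tau/2}W_\lambda$, and expand
\[
\log\sum_\lambda\mathcal H_\lambda\,s_\lambda(\mathbf x)=\sum_{\mu,g,Q}K_{\mu,g,Q}\,h^{2g-2+\ell}a^Q\frac{p_\mu(\mathbf x)}{|\Aut\mu|}.
\]
The LMOV invariants of the framed knot are given by \eqref{lmov} and \eqref{defD}, with $Q$ in place of $\beta$.

For $U_\tau$, Zhou \cite{Zhou} proved the conjecture of Mari\~no and Vafa \cite{MV} that $K_{\mu,g,Q}$ is the open invariant of the resolved conifold in degree $d=Q+|\mu|/2$. The weights are $(w_1,w_2,w_3)=(1,-\tau,\tau-1)$, with $w_3$ along the compact curve. The mirror data are
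\[
t_*=0,\qquad y=Y=\frac{1-t}{1-at},\qquad x=\pm\,tY^{-\tau}.
\]
Thus Theorem \ref{main} is a case of Theorem \ref{general}(a).

\subsection{Torus knots}\label{sectorus}
Let $r\geq1$ and $s$ be coprime. In framing $rs$, the Rosso-Jones formula \cite{RJ,LinZ} reads
\[
\mathcal H_\lambda(T_{r,s})=(-1)^{rs|\lambda|}a^{-s(r-1)|\lambda|/2}\sum_\nu c^\nu_\lambda\,q^{s\kappa_\nu/2r}W_\nu(U),
\]
where $s_\lambda(\mathbf x^r)=\sum_\nu c_\lambda^\nu s_\nu(\mathbf x)$. So the partition function of $T_{r,s}$ is obtained from $\sum_\nu q^{\tau\kappa_\nu/2}W_\nu(U)s_\nu$ at $\tau=s/r$ by the substitution
\[
p_{rm}\mapsto r(-1)^{rsm}a^{-s(r-1)m/2}p_m,\qquad p_k\mapsto0\quad(r\nmid k).
\]
Apart from signs, the identities for $U_\tau$ recalled above are polynomial in $\tau$ in each degree. They therefore hold at $\tau=s/r$, and
\[
K_{\mu,g,Q}(T_{r,s})=\pm\,r^\ell\,G_{r\mu,g,d}\big|_{\tau=s/r},\qquad d=Q+(rs+r-s)|\mu|/2 .
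\]
Since $rs+r-s$ is odd, $\gcd(\mu,d)$ equals the number $D$ of \eqref{defD}.

The correlator $\langle e^0\psi^{k_1},\dots,e^0\psi^{k_\ell}\rangle_g$ is homogeneous of degree $2\ell+\sum k_i$ in the weights. Hence $r^\ell G_{r\mu,g}|_{\tau=s/r}$ is again of the form \eqref{open}, with the integer weights $(r,-s,s-r)$ and with $c_{rm}/r$ in place of $c_m$. It satisfies \eqref{disc} and \eqref{annulus} with
\[
x=t^rY^{-s},\qquad y=t^{i}Y^{j},\qquad is+jr=1 .
\]
For \eqref{disc}, use the relation $r\Res x^{-m}d\log t=s\Res x^{-m}d\log Y$.

Section \ref{secmain} uses only \eqref{open}, \eqref{disc} and \eqref{annulus}, with integer weights and integer exponents in $x$ and $y$. The value of $c_m$ plays no role there. So that section proves both parts of Theorem \ref{general} at once.

\section{Divisibility of the LMOV invariants}\label{secmain}

We estimate each genus separately.

\begin{theorem}\label{Ktilde}
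There are positive integers $C_g'$, depending only on $g$ and with no prime factor greater than $\max(3,2g+1)$, such that
\[
C_g'\widetilde K_{\mu,g,\beta}\in D^\ell\Z\quad(g\neq1),\qquad C_1'\widetilde K_{\mu,1,\beta}\in\frac{D^\ell}{\rad(D)}\Z .
\]
\end{theorem}

The proof occupies Sections \ref{secLag}--\ref{sechigher}.

\subsection{Lagrange inversion}\label{secLag}
In this subsection $w_2$ is an indeterminate. The formulas obtained are polynomial in $w_2$, and afterwards we give $w_2$ its integer value.

For $u=\sum u^\alpha e_\alpha$, let $\langle\!\langle\cdots\rangle\!\rangle_g$ denote the correlators with $k$ further insertions of $u$, summed over $k$ with weight $1/k!$. Define $v_m(u)$ by
\[
(v_m(u),e_\alpha)=c_m(e^0,e_\alpha)+m\Big\langle\!\!\Big\langle\frac{c_me^0}{1-m\psi},e_\alpha\Big\rangle\!\!\Big\rangle_0 .
\]
This is Givental's $S$-operator, evaluated at $1/m$ and applied to $c_me^0$. We need two standard facts \cite{KM,Giv}. The first is the quantum differential equation
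\begin{equation}\label{qde}
\frac{\partial v_m}{\partial u^\alpha}=m\,e_\alpha*v_m .
\end{equation}
The second is the passage from descendants to ancestors. In a correlator $\langle\!\langle\cdots\rangle\!\rangle_g$ with $n$ insertions and $2g-2+n>0$, one may replace every
\begin{equation}\label{ancestor}
\frac{c_me^0}{1-m\psi}\qquad\text{by}\qquad\frac{v_m(u)}{1-m\bar\psi},
\end{equation}
leaving primary insertions unchanged. Both facts are identities of power series in $m$. In each degree they are identities of rational functions, which are regular at positive integers because $w_2$ is generic.

Write $v_m=v_m(0)$ and $W_m=G_{(m),0}$. Since $e_je^0=0$ for $j\geq1$, the string and divisor equations give
\begin{equation}\label{vm}
v_m=m^2W_m\,e^0+\sum_{j\geq1}m\,\partial_jW_m\,e^j .
\end{equation}
They also show that $v_m(u)$ is $e^{mu^0}v_m$ with each $a_j$ replaced by $a_je^{u^j}$. Ancestor correlators depend on $u$ only through this replacement.

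Fix $\mu$ and $\beta$. Take variables $\varepsilon_1,\dots,\varepsilon_\ell$ with $\varepsilon_i^2=0$, and put
\[
T_k=\sum_i\varepsilon_i\mu_i^kv_{\mu_i},\qquad\Delta=\det(1-T_1*),\qquad E=\prod_i\Big(1+\varepsilon_i\big(v_{\mu_i},|\mu|e^0+\beta\big)\Big).
\]
Let $[\Phi]$ denote the coefficient of $\varepsilon_1\cdots\varepsilon_\ell\,a^\beta$ in $\Phi$.

\begin{proposition}\label{formulas}
Let $\chi(v)=-(c_2(TX),v)+2\sum_\gamma n_\gamma\theta_\gamma(v,\gamma)$. Then
\begin{align}
G_{\mu,0,\beta}&=\big[\varepsilon_1\varepsilon_2\varepsilon_3\,\big(v_{\mu_1}*v_{\mu_2},(1-T_1*)^{-1}v_{\mu_3}\big)\,\Delta E\big]\qquad(\ell\geq3),\label{G0}\\
24\,G_{\mu,1,\beta}&=\big[\varepsilon_1\,\chi\big((1-T_1*)^{-1}v_{\mu_1}\big)\,\Delta E\big]-\big[\Delta E\log\Delta\big],\label{G1}
\end{align}
and for $g\geq2$, with $\mathbf T=\sum_{k\geq1}T_k\bar\psi^k$,
\begin{equation}\label{Gg}
G_{\mu,g,\beta}=\Big[\Big(F_g+\sum_{n\geq1}\frac1{n!}\langle\mathbf T^{\otimes n}\rangle_g\Big)\Delta E\Big].
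\end{equation}
\end{proposition}

\begin{proof}
For a series $\Phi(\varepsilon,a)$, let $\Phi^\sharp$ be the result of the substitution
\[
\varepsilon_i\mapsto\varepsilon_ie^{\mu_iu^0},\qquad a_j\mapsto a_je^{u^j},
\]
where $u$ is the unique nilpotent solution of $u=T_0^\sharp$. The multivariate Lagrange inversion formula \cite{Good} gives
\begin{equation}\label{good}
[\Phi^\sharp]=[\Phi\,\Delta E].
\end{equation}
Indeed, the exponential factor in that formula is $\exp\big((T_0,|\mu|e^0+\beta)\big)=E$. By the identity $\det(1-AB)=\det(1-BA)$, the Jacobian equals $\det\big(\delta_{\alpha\alpha'}-\partial_\alpha(T_0,e^{\alpha'})\big)$, where $\partial_0=\sum_i\mu_i\varepsilon_i\,\partial/\partial\varepsilon_i$. This is $\Delta$, because $\partial_\alpha T_0=e_\alpha*T_1$ by \eqref{qde}.

Let $\mathbf t=\sum_i\varepsilon_ic_{\mu_i}e^0/(1-\mu_i\psi)$, so that $G_{\mu,g,\beta}=\big[\sum_n\langle\mathbf t^{\otimes n}\rangle_g/n!\big]$. Expand this sum about $u$, writing $\mathbf t=u+(\mathbf t-u)$. Under \eqref{ancestor} the insertion $\mathbf t-u$ becomes $\mathbf T^\sharp$, since its constant term $T_0^\sharp-u$ vanishes.

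For $g\geq2$ the term with no insertion of $\mathbf t-u$ is $F_g^\sharp$ plus a constant. So \eqref{Gg} follows from \eqref{good}.

For $g=1$ only $T_1$ contributes, by dimension. As $\int_{\Mbar_{1,n}}\psi_1\cdots\psi_n=(n-1)!/24$, the terms with $n\geq1$ add up to
\[
\sum_{n\geq1}\frac1{24n}\big(\tr(T_1*)^n\big)^\sharp=-\frac1{24}\log\Delta^\sharp .
\]
The term $n=0$ is the primary genus one potential at $u$, whose differential is $\chi^\sharp/24$. Applying $\varepsilon_1\partial/\partial\varepsilon_1$ to it does not change the coefficient that we want. Differentiating $u=T_0^\sharp$ gives
\[
\varepsilon_1\frac{\partial u}{\partial\varepsilon_1}=\big((1-T_1*)^{-1}\varepsilon_1v_{\mu_1}\big)^\sharp ,
\]
and \eqref{G1} follows.

For $g=0$, keep the first three insertions and expand the others as above. Again only $T_1$ contributes. Since $\int_{\Mbar_{0,n+3}}\psi_4\cdots\psi_{n+3}=n!$, the sum over $n$ is the geometric series in \eqref{G0}.
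\end{proof}

\subsection{Disc and annulus counting}
From now on the weights are integers, unless stated otherwise. Let $\mathcal L$ be the $\Z$-span of $1$ and the functions $(1-b_jt)^{-1}$.

\begin{lemma}\label{lemv}
Each coordinate of $v_m$ in the basis $e^\alpha$ has the form $\pm\Res_{t_*}x^{-m}\phi\,dt/t$, where $\phi\in\mathcal L$ is independent of $m$. In particular the coordinates lie in $\Z[[a]]$.
\end{lemma}

\begin{proof}
We use \eqref{vm}. For $m^2W_m$ the claim is \eqref{disc}. Differentiating \eqref{disc} and integrating by parts, we get
\[
m\,\partial_jW_m=\pm\Res_{t_*}x^{-m}\big(\partial_j\log y\;d\log x-\partial_j\log x\;d\log y\big).
\]
The terms $\partial_j\log Y\,d\log Y$ cancel. What remains is an integer combination of $d\log t$, $d\log Y$ and $\partial_j\log Y\,d\log t$, all of which lie in $\mathcal L\,dt/t$.
\end{proof}

\begin{definition}
Fix $\ell$. A function of $(\mu,\beta)$ is \emph{elementary} if it is an integer linear combination of the coefficients of $a^\beta$ in series of the forms
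\begin{gather*}
\pm\prod_{\gamma\in F}\frac1{1-a^\gamma}\prod_{i=1}^\ell\Res_{t_*}x^{-\mu_i}\phi_i\frac{dt}t,\\
\pm\Res_{t_1=t_*}\Res_{t_2=t_*}x(t_1)^{-\mu_1}x(t_2)^{-\mu_2}\frac{\phi(t_2)}{1-t_2/t_1}\frac{dt_1dt_2}{t_1t_2}\qquad(\text{if }\ell=2).
\end{gather*}
Here $F\subset\Gamma$ is linearly independent, $\phi_i,\phi\in\mathcal L$, and the sign is $-1$ raised to an integral linear function of $(\mu,\beta)$.
\end{definition}

\begin{lemma}\label{lemJ}
There is an absolute constant $\kappa$, a power of $6$, such that every elementary function $J$ takes integer values and satisfies
\[
\kappa\sum_{j\mid D}\Mob(j)\,J(\mu/j,\beta/j)\in D^3\Z .
\]
\end{lemma}

\begin{proof}
Take all $|a_j|$ small. The residue at $0$ or $\infty$ is an integral over one circle centred at $0$. The residue at $1/b_j$ is the difference of the integrals over two such circles. For the double residue we use nested circles.

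So each of the above coefficients is a signed sum of Laurent coefficients. Each is taken in a region where the variables $1/b_1,\dots,1/b_N,t_1,\dots,t_\ell$ are totally ordered by size. If a ratio $\zeta$ of two variables is large, we write
\[
1-\zeta=-\zeta(1-\zeta^{-1}),\qquad(1-\zeta)^{-1}=1-(1-\zeta^{-1})^{-1}.
\]

Regard each factor $(1-\zeta)^{-1}$ not coming from $x$ as an edge joining two variables. These edges form a forest. In the first series this holds because $F$ is independent and each $t_i$ meets at most one edge. In the second it is clear.

Thus $J$ is an integer combination of functions $\pm I(\mathbf n,\mathbf s)$ as in Theorem \ref{super} of the appendix, where $(\mathbf n,\mathbf s)$ is an integral linear function of $(\mu,\beta)$. Let $p^\alpha$ be the exact power of $p$ in $D$, with $\alpha\geq1$. Pair the terms $j$ and $pj$, where $p\nmid j$, and apply that theorem. The signs at $j$ and $pj$ agree unless $p^\alpha=2$, and that case is covered by taking $\kappa$ divisible by $8$.
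\end{proof}

Let $g=0$ and $\ell=1$. By \eqref{qde} and \eqref{vm}, $\partial_j^2W_m=(e_j*v_m,e_j)$. Hence $m^2K_{(m),0,\beta}$ and all $d_j^2K_{(m),0,\beta}$ are elementary, by \eqref{product} and Lemma \ref{lemv}. Lemma \ref{lemJ} shows that $\kappa m^2\widetilde K_{(m),0,\beta}$ and all $\kappa d_j^2\widetilde K_{(m),0,\beta}$ lie in $D^3\Z$. The greatest common divisor of $m^2$ and the $d_j^2$ is $D^2$, so
\[
\kappa\widetilde K_{(m),0,\beta}\in D\Z .
\]

Let $g=0$ and $\ell=2$. The divisor equation and \eqref{ancestor} give $\partial_jG_{\mu,0}=(v_{\mu_1}*v_{\mu_2},e_j)$, so $d_jK_{\mu,0,\beta}$ is elementary. Integrating \eqref{annulus} by parts in $t_2$ shows that $\mu_1K_{\mu,0,\beta}$ is elementary, with $\phi=d\log x/d\log t$. By Lemma \ref{lemJ} and the symmetry in $\mu_1,\mu_2$, the product of $\kappa\widetilde K_{\mu,0,\beta}$ with any of $\mu_1,\mu_2,d_j$ lies in $D^3\Z$. Therefore
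\[
\kappa\widetilde K_{(\mu_1,\mu_2),0,\beta}\in D^2\Z .
\]

\subsection{Genus $0$ with more holes, and genus $1$}

\begin{lemma}\label{lemdet}
The right side of \eqref{G0} is a finite sum $\sum\Pi\cdot J$, where each $J$ is elementary and each $\Pi$ is a homogeneous integer polynomial of degree $\ell-3$ in $(\mu,\beta)$. The first term on the right side of \eqref{G1} has the same form, with degree $\ell-1$.
\end{lemma}

\begin{proof}
Both expressions contain a bordered determinant
\[
\Delta\cdot\omega\big((1-T_1*)^{-1}v\big)=-\det\begin{pmatrix}1-T_1*&v\\ \omega&0\end{pmatrix},
\]
where $\omega$ is the linear form $(v_{\mu_1}*v_{\mu_2},\cdot)$ or $\chi$ on $\mathsf M$. Treat the $\theta_\gamma$ as indeterminates. By \eqref{product} the matrix is affine in them. The coefficient of $\theta_\gamma$ is a column vector times the row vector $((\cdot,\gamma),0)$. So the determinant involves only the products $\prod_{\gamma\in F}\theta_\gamma$ with $F$ linearly independent.

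The coefficient of $\varepsilon_1\cdots\varepsilon_\ell$ is linear in each $v_{\mu_i}$. Every $\varepsilon_i$ taken from $T_1$ or from $E$ brings exactly one linear factor in $(\mu,\beta)$. Now use Lemma \ref{lemv} and $\theta_\gamma=(1-a^\gamma)^{-1}-1$.
\end{proof}

In both cases $\deg\Pi=2g-3+\ell$, which is the exponent of $j$ in \eqref{lmov}. So the term $\Pi\cdot J$ contributes
\[
\Pi(\mu,\beta)\sum_{j\mid D}\Mob(j)J(\mu/j,\beta/j)\in\kappa^{-1}D^{2g+\ell}\Z
\]
to the M\"obius sum. This proves Theorem \ref{Ktilde} for $g=0$, with $C_0'=\kappa$.

For the second term of \eqref{G1}, consider the ring
\[
\mathcal R=\Z[D\varepsilon_1,\dots,D\varepsilon_\ell][[a]].
\]
If $\Phi\in\mathcal R$, then $[\Phi]\in D^\ell\Z$. By Lemma \ref{lemv}, $\mathcal R$ contains $\Delta$ and $E$. It also contains $\log\Delta$, because $\Delta-1$ is a sum of elements of square zero, so that $(\Delta-1)^n\in n!\,\mathcal R$. Hence $[\Delta E\log\Delta]\in D^\ell\Z$.

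Applied to $(\mu/j,\beta/j)$, this shows that the $j$-th term of the M\"obius sum lies in $j^{\ell-1}(D/j)^\ell\Z=(D^\ell/j)\Z$. Only squarefree $j$ occur. This proves Theorem \ref{Ktilde} for $g=1$, with $C_1'=24\kappa$.

\subsection{Genus $g\geq2$}\label{sechigher}

\begin{proposition}\label{propanc}
For $g\geq2$ there is a positive integer $C_g''$, depending only on $g$ and with no prime factor greater than $2g+1$, such that
\[
C_g''\,\langle e^{\alpha_1}\bar\psi^{k_1},\dots,e^{\alpha_n}\bar\psi^{k_n}\rangle_g\in\Z[w_1,w_2][[a]]
\]
for all $n\geq1$ and all $k_1,\dots,k_n\geq1$.
\end{proposition}

Here, and until the end of its proof, the weights are indeterminates. We first recall Givental's formula and prove three lemmas.

Let $\Bbbk'$ be the ring $\Bbbk$ with the tangent weights at all fixed points inverted, and let $\cO=\Bbbk'[[a]]$. The correlators have polynomial coefficients, and the tangent weights are primitive linear forms. By Gauss's lemma it is enough to bound their denominators over $\cO$. We call an element \emph{$p$-integral} if it lies in $\Z_{(p)}\otimes\cO$.

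The $e_\alpha$ span the quantum cohomology over $\cO$. At $a=0$ it has a basis of idempotents supported at the fixed points. These lift to a basis of idempotents $\pi_1,\dots,\pi_N$ over $\cO$, and the $(\pi_j,\pi_j)$ are units.

By Givental's theorem \cite{Giv}, the ancestor theory is obtained from this Frobenius algebra by the action of a series $R(\zeta)=1+R_1\zeta+\cdots$ with $R^*(-\zeta)R(\zeta)=1$; see also \cite[Section 2]{PPZ}. We write $R$ in the basis $\pi_j$. Each correlator is a sum over stable graphs of genus $g$ with $n$ labelled legs, with further unlabelled dilaton legs attached. Each term is an element of $\cO$ times a product of
\begin{itemize}
\item entries of the matrices $R_k$;
\item one integral of $\psi$-classes, of genus at most $g$, for each vertex;
\item the factor $1/|\Aut|$ of the stable graph;
\item a factor $1/m!$ for each family of $m$ equal dilaton legs at a vertex.
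\end{itemize}
Give $R_k$ degree $k$. Then an edge has degree at least $1$, and a dilaton leg carrying $\psi^{k+1}$ has degree $k\geq1$. The total degree of a term is
\begin{equation}\label{degree}
3g-3+n-\sum k_i\leq3g-3 .
\end{equation}

Fang, Liu and Zong \cite{FLZ} identify $R$ with a stationary phase expansion on the mirror curve (for the conifold see also \cite{FZ}). For our rational curve this reads as follows. Let $\hat x=\mathsf u\log t+\mathsf v\log Y$. Here $\mathsf u,\mathsf v$ is the basis of the weight lattice in which the tangent weights at $P_j$ are, up to sign, $\mathsf v$, $\mathsf u_j$ and $\mathsf u_{j+1}$, where $\mathsf u_j=\mathsf u+\mathsf v\sum_{i<j}\sigma_i$. Let $t^{(1)},\dots,t^{(N)}$ be the critical points of $\hat x$. Near $t^{(j)}$ write
\[
t=t^{(j)}(1+\xi),\qquad\hat x=\text{const}+\frac{\mathsf h_j}2\xi^2+\sum_{k\geq3}\frac{x_k}k\xi^k .
\]
Then, up to a unit of $\cO$ and the sign of $\zeta$, the $(i,j)$ entry of $R(\zeta)$ is obtained by expanding
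\begin{equation}\label{phase}
\zeta\,\frac{t^{(i)}t^{(j)}}{(t-t^{(i)})^2}\exp\Big(-\frac1\zeta\sum_{k\geq3}\frac{x_k}k\xi^k\Big)
\end{equation}
in $\xi$, discarding the odd powers, and replacing $\xi^{2M}$ by $(2M-1)!!\,(\zeta/\mathsf h_j)^M$. Here $M\geq-1$ and $(-3)!!=-1$.

\begin{lemma}\label{lemR}
The entries of $R_k$ have a common denominator over $\cO$ that depends only on $k$. They are $p$-integral for every prime $p\geq k+3$.
\end{lemma}

\begin{proof}
At $a=0$ we have
\[
b_jt^{(j)}=\frac{\mathsf u_j}{\mathsf u_{j+1}},\qquad1-b_jt^{(j)}=\frac{\sigma_j\mathsf v}{\mathsf u_{j+1}},\qquad\mathsf h_j=-\frac{\sigma_j\mathsf u_j\mathsf u_{j+1}}{\mathsf v}.
\]
By Hensel's lemma, $b_jt^{(j)}$, $1-b_jt^{(j)}$ and $\mathsf h_j$ are units of $\cO$. It follows that all $x_k$ lie in $\cO$. The rational factor in \eqref{phase} lies in $\cO[[\xi]]$ for $i\neq j$, and equals $\xi^{-2}$ for $i=j$.

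So an entry of $R_k$ is an $\cO$-linear combination of the numbers
\[
\frac{(2M-1)!!}{n!\,l_1\cdots l_n},\qquad2M=l_0+l_1+\dots+l_n,\qquad(l_0+2)+\sum_{i\geq1}(l_i-2)=2k,
\]
where $l_i\geq3$ for $i\geq1$, and $l_0=-2$ or $l_0\geq0$. There are finitely many of them for each $k$.

Let $k\leq p-3$. Then $\sum_{i\geq1}(l_i-2)\leq2p-6$, so $p^2$ does not divide the denominator. If $p$ divides it, then $n\geq p$, or $l_i=p$ for some $i\geq1$. In both cases the even number $2M$ exceeds $p$, so $p$ divides $(2M-1)!!$.
\end{proof}

\begin{lemma}\label{lemhodge}
Let $p>2g+1$ be prime. There is a $p$-integral series $R'(\zeta)$ that gives the same correlators as $R(\zeta)$ in genus at most $g$.
\end{lemma}

\begin{proof}
Write $R=AB$, where $B$ is the diagonal part of $R$. Each column of $R$, multiplied by a suitable scalar function, solves the quantum differential equation \cite{Giv}. So for $A_j=\sum_iA_{ij}\pi_i$, the vector $\zeta\partial_\alpha A_j-e_\alpha*A_j$ is a multiple of $A_j$. Let $\lambda_{\alpha i}$ be the eigenvalue of $e_\alpha*$ on $\pi_i$. Comparing components, and using $A_{jj}=1$, we get
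\[
(\lambda_{\alpha i}-\lambda_{\alpha j})A_{ij}=\zeta\big((\partial_\alpha A_j)_i-A_{ij}(\partial_\alpha A_j)_j\big)\qquad(\alpha\geq1).
\]
For $i\neq j$ the differences $\lambda_{\alpha i}-\lambda_{\alpha j}$ generate the unit ideal, since the $e_\alpha$ form a basis. By induction on the power of $\zeta$, the matrix $A$ has entries in $\cO[[\zeta]]$. So does
\[
B(\zeta)B(-\zeta)=\big(A^*(-\zeta)A(\zeta)\big)^{-1}.
\]

Let $\bar B$ be the truncation of $B$ in degree $2g$. It is $p$-integral by Lemma \ref{lemR}, because $p\geq2g+3$. Put
\[
B'(\zeta)=\big(B(\zeta)B(-\zeta)\bar B(\zeta)\bar B(-\zeta)^{-1}\big)^{1/2},\qquad R'=AB'.
\]
Then $R'$ is $p$-integral. Moreover $B'(\zeta)B'(-\zeta)=B(\zeta)B(-\zeta)$, and $B'\equiv B$ modulo $\zeta^{2g+1}$. Hence
\[
R=R'\exp\Big(\sum_{k>g}\delta_k\zeta^{2k-1}\Big)
\]
with diagonal matrices $\delta_k$. By Mumford's formula, the last factor acts on each rank one summand of the Frobenius algebra by inserting the exponential of a combination of the classes $\mathrm{ch}_{2k-1}(\mathbb E)$, $k>g$, of the Hodge bundle \cite{FP,Giv}. These classes vanish in genus at most $g$.
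\end{proof}

Write $\langle k_1,\dots,k_n\rangle_{g'}=\int_{\Mbar_{g',n}}\prod\psi_i^{k_i}$. The string and dilaton equations reduce these numbers, for $g'\leq g$, to finitely many. So they have a common denominator. It has no prime factor greater than $2g+1$, since no such prime is the order of an automorphism of a stable pointed curve of genus at most $g$; see \cite{LX}.

\begin{lemma}\label{lempsi}
Let $p>2g+1$ be prime and let $g'\leq g$. Then $\langle2,\dots,2,k_1,\dots,k_n\rangle_{g'}\in p\Z_{(p)}$, where the first $p$ entries are equal to $2$.
\end{lemma}

\begin{proof}
We use induction on $2g'+n$. The number vanishes unless $\sum(k_i-1)=3g'-3-p$, which is impossible for $n=0$. So let $k_1$ be the least $k_i$. Then $k_1=0$ or $k_1-1\leq3g-3-p$, and in either case $2k_1+1<p$.

Apply the Dijkgraaf-Verlinde-Verlinde recursion \cite{DVV,Ko} to the entry $k_1$; for $k_1=0$ it is the string equation. It expresses $(2k_1+1)!!$ times our number as a $\Z[1/2]$-combination of such integrals and of products of two of them. The terms that alter one of the first $p$ entries, or that separate these entries, come in families of equal terms whose size is divisible by $p$. Every other term has a factor covered by the induction hypothesis.
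\end{proof}

\begin{proof}[Proof of Proposition \ref{propanc}]
By \eqref{degree}, the numbers of edges, vertices, dilaton legs and factors $R_k$ in a term are bounded in terms of $g$, and so are the indices $k$. By Lemma \ref{lemR}, all terms have a common denominator that depends only on $g$.

It remains to show that the correlators are $p$-integral for $p>2g+1$. We compute them with the series $R'$ of Lemma \ref{lemhodge}. A stable graph of genus $g$ with labelled legs has no automorphism of prime order greater than $g+1$. So only the factors $1/m!$ need attention. Since $3g-3<2p$, the prime $p$ can divide $m!$ only once, and only if the $m$ legs carry $\psi^2$. In that case the integral at the vertex is divisible by $p$, by Lemma \ref{lempsi}.
\end{proof}

We can now complete the proof of Theorem \ref{Ktilde}. Since $\varepsilon_i^2=0$,
\[
\frac1{n!}\langle\mathbf T^{\otimes n}\rangle_g=\sum_{|I|=n}\Big\langle\bigotimes_{i\in I}\varepsilon_i\sum_{k\geq1}\mu_i^kv_{\mu_i}\bar\psi^k\Big\rangle_g,
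\]
where $I$ runs over subsets of $\{1,\dots,\ell\}$. This lies in $(C_g'')^{-1}\mathcal R$, by Lemma \ref{lemv} and Proposition \ref{propanc}. Let $C_g'$ be $C_g''$ times the denominator of the constant in \eqref{closed}; it has no prime factor greater than $2g+1$. Then \eqref{Gg} gives $C_g'K_{\mu,g,\beta}\in D^\ell\Z$. So the $j$-th term of $C_g'\widetilde K_{\mu,g,\beta}$ lies in $j^{2g-3}D^\ell\Z\subset D^\ell\Z$. \qed

\subsection{Proof of Theorems \ref{main} and \ref{general}}
By \eqref{lmov},
\begin{equation}\label{convert}
n_{\mu,g,\beta}=\sum_{g'=0}^g\rho_{g,g'}(\mu)\widetilde K_{\mu,g',\beta},\qquad\rho_{g,g'}(\mu)=[z^{2g-2}]\;h^{2g'-2}\prod_i\frac{\mu_ih}{\{\mu_i\}},
\end{equation}
where $h=2\operatorname{arcsinh}(z/2)$. Only the terms of order at most $2g$ in $h/z$ and in $\mu_ih/\{\mu_i\}$ are involved. Their denominators have no prime factor greater than $2g+1$. In any one monomial, at most $g$ of the $\ell$ factors contribute a nonconstant term.

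So $\rho_{g,g'}$ is a polynomial in the $\mu_i^2$ whose denominator is bounded independently of $\ell$, with no prime factor greater than $2g+1$. For $g\geq2$ the polynomial $\rho_{g,1}$ has no constant term. It therefore supplies a factor $D^2$, which more than makes up for $\rad(D)$. Both theorems now follow from Theorem \ref{Ktilde}. \qed

\section{Sharpness}\label{secsharp}

\subsection{Proof of Theorem \ref{sharp}}
Take $\mu=(m^\ell)$ with $m$ odd. The degree is $0$, so $D=m$. The weights are $(1,-2,1)$, and $c_m=\binom{2m-1}{m-1}$. Formula \eqref{open} gives $K_{\mu,g,Q}=c_m^\ell\Pi_g(m)$, where
\[
\Pi_g(m)=\pm\,2^{\ell-1}\int_{\Mbar_{g,\ell}}\frac{\Lambda_g^\vee(1)^2\Lambda_g^\vee(-2)}{\prod_i(1-m\psi_i)},\qquad\Lambda_g^\vee(w)=\sum_i(-1)^i\lambda_iw^{g-i}.
\]
Therefore
\[
\Pi_0=\alpha_0m^{\ell-3},\qquad\Pi_1=\alpha'm^{\ell-1}+\alpha_1m^\ell,\qquad\Pi_g\in\alpha_gm^\ell+m^{\ell+1}\Q[m]\quad(g\geq2).
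\]
Clearly $\alpha_0$ and $\alpha_1$ are nonzero. For $g\geq2$, the top degree part of the numerator is $\pm2\lambda_g\lambda_{g-1}\lambda_{g-2}$, whose integral over $\Mbar_g$ is nonzero \cite{FP}. The $\psi$-monomials of degree $\ell$ have nonnegative degree on the fibres of $\Mbar_{g,\ell}\to\Mbar_g$, and $\psi_1\cdots\psi_\ell$ has positive degree. So $\alpha_g\neq0$ as well.

We use the precise form of Kazandzidis's congruence \cite{Kaz}. For a prime $p\geq5$ dividing $m$,
\begin{equation}\label{kaz}
\frac{c_m}{c_{m/p}}\equiv1+\vartheta_pm^3\pmod{pm^3\Z_p},\qquad\vartheta_p=-\frac1p\sum_{k=1}^{p-1}\frac1{k^2}\in\Z_p .
\end{equation}
To see this, let $S(m)=\sum k^{-2}$, taken over the $k<m$ prime to $p$. Pairing $k$ with $m-k$ in the product $\prod(1+m/k)$ over the same range gives $1-m^2S(m)$. Expanding $(k+ip)^{-2}$ in powers of $p$ gives $S(m)\equiv(m/p)S(p)$ modulo $pm\Z_p$.

\emph{Genus $0$.} Take $m=5^k$. Then $n_{\mu,0,Q}=\alpha_0m^{\ell-3}(c_m^\ell-c_{m/5}^\ell)$. The number $\vartheta_5=-41/144$ is a $5$-adic unit. So the $5$-adic valuation of $n_{\mu,0,Q}$ is $k\ell$ plus a constant independent of $k$.

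\emph{Genus $1$.} Take $m=p$, a large prime. By \eqref{convert} and \eqref{kaz},
\[
n_{\mu,1,Q}\equiv c_p^\ell\Pi_1(p)-p^{\ell-1}\Pi_1(1)\equiv-\alpha_1p^{\ell-1}\not\equiv0\pmod{p^\ell}.
\]

\emph{Genus $g\geq2$.} Fix $g$ distinct odd primes, and let $j$ be one of them or $1$. Take $m=pj$ with $p$ a large prime. Modulo $p^{\ell+1}$, the term $g'=1$ in \eqref{convert} vanishes, and each other $\rho_{g,g'}$ may be replaced by its constant term. Using \eqref{kaz}, we obtain
\[
\frac{n_{\mu,g,Q}}{m^\ell}\equiv\sum_{i\mid j}\Mob(i)\,c_{j/i}^\ell\,i^{-3}A(i^2)\pmod p,
\]
where
\[
A(t)=\rho_{g,0}(0)\,\ell\alpha_0\vartheta_p+\sum_{g'=2}^g\rho_{g,g'}(0)\,\alpha_{g'}t^{g'} .
\]
Suppose that the sum over $i$ vanishes modulo $p$ for all $g+1$ choices of $j$. Then $A$ has the $g+1$ distinct roots $j^2$ modulo $p$. This is impossible for large $p$, since $A$ has degree $g$ and leading coefficient $\alpha_g$. So for every large $p$, one of these invariants has $p$-adic valuation exactly $\ell$.

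Finally, the formula for $g_m$ in \cite[Theorem 1.4]{LZ} gives, for $\tau=2$,
\[
[a^{-5/2}]\,g_5(q,a)=-\frac1{\{5\}^2}\Big(\frac{\{9\}\{8\}\{7\}\{6\}}{\{4\}\{3\}\{2\}\{1\}}-1\Big)=-\big(5z^{-2}+32+76z^2+\cdots\big).
\]
As $5\nmid76$, the prime $5$ divides $C_2$. \qed

\subsection{Proof of Theorem \ref{P2}}
Choose the framing with $(w_1,w_2,w_3)=(1,2,-3)$. The weights $w_2,w_3$ are those of the two invariant lines through $P$. Then $c_2=5$ and $e^0|_P=-6$.

We evaluate \eqref{open} by localization. A fixed graph is obtained from a fixed graph without marked points by distributing the $\ell$ points among the vertices over $P$. Suppose that such a vertex has valence $\nu$, and that its edges have total degrees $d_2,d_3$ on the two lines. Put $\rho=d_2/2-d_3/3$, which is nonzero since $d_2+d_3\leq2$. By \eqref{M0n}, placing $j$ points at this vertex multiplies the contribution by
\[
(-30)^j\rho^{3-\nu}(2j+\rho)^{j+\nu-3}=\big({-5}(12j+3d_2-2d_3)\big)^j\,(1+2j/\rho)^{\nu-3}.
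\]
Let $\ell=2^k$ with $k\to\infty$, and take $2$-adic limits.

If the graph has one vertex over $P$, then $j=\ell$. The factor tends to $1$ if $d_2$ is odd, and to $0$ if $d_2$ is even. There are two such graphs with $d_2$ odd, namely the chains formed by the line of weight $2$ and one of the other two lines. Without marked points each contributes $-1$. Indeed, each line gives $1$, and a node at a fixed point with fibre weight $w_1'$ and base weights $w_2',w_3'$ gives $w_1'/(w_2'+w_3')=-1$.

If the graph has two vertices over $P$, then both have $\nu=1$ and the same $\rho\in\{1/2,-1/3\}$. With $u=xe^{2u}$, Lagrange inversion gives
\[
\sum_{j\geq0}\rho^2(2j+\rho)^{j-2}\frac{x^j}{j!}=e^{\rho u}\Big(1-\frac{2\rho u}{\rho+2}\Big).
\]
Square this and apply Lagrange inversion again. The total factor is $(-30)^\ell(2\ell+2\rho)^{\ell-3}$ times a polynomial in $\ell$, and it tends to $0$.

Thus $G_{(2^\ell),0,\beta}\to-2$. The other term in \eqref{lmov} is $2^{\ell-3}$ times
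\[
\pm\,G_{(1^\ell),0,\beta/2}=\pm\sum_{\rho\in\{1/2,-1/3\}}6^\ell\rho^2(\ell+\rho)^{\ell-2}\in\Z ,
\]
so it also tends to $0$. Hence $n_{(2^\ell),0,\beta}\equiv2\pmod 4$ for large $k$. \qed

\section{Appendix}

Let $\xi_0,\dots,\xi_n$ be variables. To an edge $e=(i,j)$ with $i<j$ we attach the monomial $\zeta_e=\xi_j/\xi_i=\xi^{\mathbf v_e}$. Fix a forest $F$ on $\{0,\dots,n\}$, and put $\phi=\prod_{e\in F}(1-\zeta_e)^{-1}$. For $\mathbf n\in\Z^{n+1}$ and integers $\mathbf s=(s_e)$ indexed by all the edges, define
\[
I(\mathbf n,\mathbf s)=[\xi^{\mathbf n}]\;\phi\prod_e(1-\zeta_e)^{s_e},
\]
where we expand in nonnegative powers of the $\zeta_e$.

\begin{theorem}\label{super}
There is an absolute constant $\kappa$, a power of $6$, with the following property. If $p$ is prime, $\alpha\geq1$, and $p^\alpha$ divides $\mathbf n$ and $\mathbf s$, then $p^{3\alpha}$ divides $\kappa\big(I(\mathbf n,\mathbf s)-I(\mathbf n/p,\mathbf s/p)\big)$.
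\end{theorem}

For a single edge this is the Jacobsthal-Kazandzidis congruence. Congruences of the same type for cellular integrals are studied in \cite{MOS}.

Below, $O(M)$ denotes an element of $6^{-c}M\Z_p$ with $c$ an absolute constant. A prime on a sum means that the summation indices are prime to $p$. Put $L(\zeta)=\sum'_{k>0}\zeta^k/k$.

\begin{lemma}\label{lemcoef}
Suppose that $p^b$ divides $\mathbf m$, and let $0\leq j\leq b$. For any edges $e$ and $e'$,
\[
\text{\rm(i)}\quad[\xi^{\mathbf m}]\,\phi L(\zeta_e)=O(p^{2b}),\qquad\qquad\text{\rm(ii)}\quad[\xi^{\mathbf m}]\,\phi L(\zeta_e)L(\zeta_{e'}^{p^j})=O(p^{b+j}).
\]
\end{lemma}

\begin{proof}
We may assume $b\geq1$. Put $N=p^b$ and $H(M)=\sum'_{0<k<M}1/k$. Over a full period modulo $N$ we have $\sum'k^{-2}\equiv\sum'k^2=O(N)$.

Let $M,M'\geq0$ be multiples of $p^i$, where $i\geq1$. Pairing $k$ with $M+M'-k$ and using the last estimate modulo $p^i$, we get
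\[
H(M')-H(M)=O\big((M+M')p^i\big).
\]
In particular $H(M)=O(M^2)$. Also $H(M')-H(M)=O(p^iN)$ if $M'\equiv-M\pmod N$. Applying this twice, the same holds if $M'\equiv M\pmod N$. Hence, on the positive integers $K$ of a fixed valuation $i$ with $1\leq i<b$, the function $H(K)/K$ is odd and $N$-periodic modulo $O(N)$. Its sum over a period is therefore $O(N)$.

Extend $F$ to a spanning tree. The edge vectors of the tree form a basis of the lattice spanned by all the $\mathbf v_e$. The coefficient of a monomial in $\phi$ is $1$ if its coordinates in this basis are nonnegative on $F$ and zero off $F$, and it is $0$ otherwise. The coordinates of $\mathbf v_e$ are $\pm1$ along the path in the tree that joins the ends of $e$, and $0$ elsewhere.

So the left side of (i) is $\sum'1/k$ over an interval whose endpoints are multiples of $N$. This proves (i), and (ii) for $j=b$ follows from it.

Now let $j<b$. Two paths in a tree share at most one subpath, and along it their directions agree throughout or disagree throughout. So the left side of (ii) equals
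\[
p^j\sum\frac1{kK},
\]
summed over the $k>0$ prime to $p$ and the $K>0$ of valuation $j$ in a bounded region. The region is defined by comparing $k$, $K$ and $k+\eta K$ with multiples of $N$, for one fixed sign $\eta$.

The lines on which one of these three forms is a multiple of $N$ cut the plane into triangles. Our points lie in open triangles or, if $j=0$, on their open diagonal sides. It suffices to show that each such cell contributes $O(N)$ to $\sum1/(kK)$.

Let $j=0$. Modulo $N$, a diagonal side contributes $\pm\sum'_{0<k<N}k^{-2}$, and a triangle contributes
\[
\pm\sideset{}{'}\sum_{0<k<K<N}\frac1{kK}=\pm\frac12\Big(H(N)^2-\sideset{}{'}\sum_{0<k<N}k^{-2}\Big).
\]
Both are $O(N)$.

Let $j\geq1$. Summing over $k$ first, we see that a triangle contributes $\pm\sum_K\big(H(K')-H(M)\big)/K$. Here $K$ runs over a period, $N$ divides $M$, and $K'\equiv\pm K\pmod N$. This is $\pm\sum_KH(K)/K+O(N)=O(N)$.
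\end{proof}

\begin{proof}[Proof of Theorem \ref{super}]
For $0\leq j\leq\alpha$ put
\[
U_j=\prod_e(1-\zeta_e^{p^j})^{s_e/p^j},\qquad\Lambda_j=\sum_e\frac{s_e}{p^j}L(\zeta_e^{p^j}),
\]
so that $U_j=U_{j+1}e^{-\Lambda_j}$ for $j<\alpha$. The series $U_j$ has integer coefficients and is supported on multiples of $p^j$. All its derivatives $\xi_i\,\partial U_j/\partial\xi_i$ are divisible by $p^\alpha$. So if $\mathbf m$ has valuation $b\leq\alpha$, then $p^{\alpha-b}$ divides $[\xi^{\mathbf m}]U_j$. This gives the following rule for a series $\Psi$.
\begin{itemize}
\item[$(*)$] If $[\xi^{\mathbf m}]\Psi=O(p^{c+b})$ whenever $p^b\mid\mathbf m$ and $j\leq b\leq\alpha$, then $[\xi^{\mathbf n}]\Psi U_j=O(p^{c+\alpha})$.
\end{itemize}

The coefficients of $\xi^{\mathbf m}$ and $\xi^{p\mathbf m}$ in $\phi$ agree, so $I(\mathbf n/p,\mathbf s/p)=[\xi^{\mathbf n}]\phi U_1$. Also $p^{k\alpha}/k!=O(p^{3\alpha})$ for $k\geq3$. Hence
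\[
I(\mathbf n,\mathbf s)-I(\mathbf n/p,\mathbf s/p)=[\xi^{\mathbf n}]\,\phi U_1\big(-\Lambda_0+\tfrac12\Lambda_0^2\big)+O(p^{3\alpha}).
\]
The quadratic term is $O(p^{3\alpha})$, by Lemma \ref{lemcoef}(ii) with $j=0$ and by $(*)$.

For the linear term we must show that $[\xi^{\mathbf n}]\,\phi L(\zeta_e)U_1=O(p^{2\alpha})$. Write
\[
U_1=U_\alpha+\sum_{j=1}^{\alpha-1}U_{j+1}\big(e^{-\Lambda_j}-1+\Lambda_j\big)-\sum_{j=1}^{\alpha-1}U_{j+1}\Lambda_j .
\]
The term $U_\alpha$ is handled by Lemma \ref{lemcoef}(i). So is the $j$-th term of the first sum, since it is supported on multiples of $p^j$ and has coefficients $O(p^{2\alpha-2j})$. For the second sum, Lemma \ref{lemcoef}(ii) shows that $\Psi=\phi L(\zeta_e)\Lambda_j$ satisfies the hypothesis of $(*)$ for $U_{j+1}$, with $c=\alpha$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCM} E. Basor, B. Conrey and K. E. Morrison, \emph{Knots and ones}, arXiv:1703.00990.

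\bibitem{BKMP} V. Bouchard, A. Klemm, M. Mari\~no and S. Pasquetti, \emph{Remodeling the B-model}, Comm. Math. Phys. 287 (2009).

\bibitem{DVV} R. Dijkgraaf, H. Verlinde and E. Verlinde, \emph{Loop equations and Virasoro constraints in non-perturbative two-dimensional quantum gravity}, Nuclear Phys. B 348 (1991).

\bibitem{DW} R. Dijkgraaf and E. Witten, \emph{Mean field theory, topological field theory, and multi-matrix models}, Nuclear Phys. B 342 (1990).

\bibitem{EX} T. Eguchi and C.-S. Xiong, \emph{Quantum cohomology at higher genus: topological recursion relations and Virasoro conditions}, Adv. Theor. Math. Phys. 2 (1998).

\bibitem{FP} C. Faber and R. Pandharipande, \emph{Hodge integrals and Gromov-Witten theory}, Invent. Math. 139 (2000).

\bibitem{FL} B. Fang and C.-C. M. Liu, \emph{Open Gromov-Witten invariants of toric Calabi-Yau 3-folds}, Comm. Math. Phys. 323 (2013), arXiv:1103.0693.

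\bibitem{FLZ} B. Fang, C.-C. M. Liu and Z. Zong, \emph{On the remodeling conjecture for toric Calabi-Yau 3-orbifolds}, J. Amer. Math. Soc. 33 (2020).

\bibitem{FZ} B. Fang and Z. Zong, \emph{Topological recursion for the conifold transition of a torus knot}, arXiv:1607.01208.

\bibitem{GKS} S. Garoufalidis, P. Kucharski and P. Su\l kowski, \emph{Knots, BPS states, and algebraic curves}, Comm. Math. Phys. 346 (2016), arXiv:1504.06327.

\bibitem{Giv} A. Givental, \emph{Gromov-Witten invariants and quantization of quadratic Hamiltonians}, Mosc. Math. J. 1 (2001).

\bibitem{Good} I. J. Good, \emph{Generalizations to several variables of Lagrange's expansion, with applications to stochastic processes}, Proc. Cambridge Philos. Soc. 56 (1960).

\bibitem{GV} R. Gopakumar and C. Vafa, \emph{M-theory and topological strings II}, arXiv:hep-th/9812127.

\bibitem{IK} A. Iqbal and A.-K. Kashani-Poor, \emph{The vertex on a strip}, Adv. Theor. Math. Phys. 10 (2006).

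\bibitem{Kaz} G. S. Kazandzidis, \emph{Congruences on the binomial coefficients}, Bull. Soc. Math. Gr\`ece (N.S.) 9 (1968).

\bibitem{Ko} M. Kontsevich, \emph{Intersection theory on the moduli space of curves and the matrix Airy function}, Comm. Math. Phys. 147 (1992).

\bibitem{KM} M. Kontsevich and Yu. Manin, \emph{Relations between the correlators of the topological sigma-model coupled to gravity}, Comm. Math. Phys. 196 (1998).

\bibitem{LMV} J. M. F. Labastida, M. Mari\~no and C. Vafa, \emph{Knots, links and branes at large $N$}, J. High Energy Phys. 11 (2000), 007.

\bibitem{LinZ} X.-S. Lin and H. Zheng, \emph{On the Hecke algebras and the colored HOMFLY polynomial}, Trans. Amer. Math. Soc. 362 (2010).

\bibitem{LP} K. Liu and P. Peng, \emph{Proof of the Labastida-Mari\~no-Ooguri-Vafa conjecture}, J. Differential Geom. 85 (2010), arXiv:0704.1526.

\bibitem{LPZ} K. Liu, P. Peng and S. Zhu, \emph{A proof of the framed LMOV conjecture for links}, arXiv:2610.18618.

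\bibitem{LX} K. Liu and H. Xu, \emph{Intersection numbers and automorphisms of stable curves}, Michigan Math. J. 58 (2009).

\bibitem{LZ} W. Luo and S. Zhu, \emph{Integrality structures in topological strings I: framed unknot}, arXiv:1611.06506.

\bibitem{MV} M. Mari\~no and C. Vafa, \emph{Framed knots at large $N$}, arXiv:hep-th/0108064.

\bibitem{MOS} D. McCarthy, R. Osburn and A. Straub, \emph{Sequences, modular forms and cellular integrals}, arXiv:1705.05586.

\bibitem{Mu} L. F. M\"uller, \emph{Wolstenholme type congruences and framing of rational 2-functions}, arXiv:2104.10754.

\bibitem{OV} H. Ooguri and C. Vafa, \emph{Knot invariants and topological strings}, Nuclear Phys. B 577 (2000).

\bibitem{PPZ} R. Pandharipande, A. Pixton and D. Zvonkine, \emph{Relations on $\Mbar_{g,n}$ via $3$-spin structures}, J. Amer. Math. Soc. 28 (2015).

\bibitem{PS} M. Panfil and P. Su\l kowski, \emph{Topological strings, strips and quivers}, J. High Energy Phys. 01 (2019), 124.

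\bibitem{RJ} M. Rosso and V. Jones, \emph{On the invariants of torus knots derived from quantum groups}, J. Knot Theory Ramifications 2 (1993).

\bibitem{SVW} A. Schwarz, V. Vologodsky and J. Walcher, \emph{Integrality of framing and geometric origin of 2-functions}, arXiv:1702.07135.

\bibitem{Yu} S. Yu, \emph{Open/closed BPS correspondence and integrality}, arXiv:2307.13542.

\bibitem{Zhou} J. Zhou, \emph{A proof of the full Mari\~no-Vafa conjecture}, Math. Res. Lett. 17 (2010), arXiv:1001.2092.

\end{thebibliography}

\end{document}
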